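\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{{\rm S}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pq}{\mathscr P_q(X)}
\newcommand{\T}{\mathcal T}
\newcommand{\HJ}{\mathcal H}

\title{The continuity equation on metric measure spaces\\ without bounded compression}
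\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gigli and Han proved that a curve of probability measures on a metric measure space $(X,\sfd,\mm)$ with $\mu_t\leq C\mm$ has finite Wasserstein action exactly when it solves a continuity equation tested against Sobolev functions. We characterize the solutions of this equation with no bound on the densities, on every space and for every exponent in $(1,\infty)$. They are the dominated limits of curves of bounded compression with bounded action, and the norm of their velocity is the least weak limit of the approximating metric speeds. We also obtain a superposition principle, and the optimal integrability assumptions under which the original statement survives.
\end{abstract}

\tableofcontents

\section{Introduction}

A curve of probability measures on $\R^d$ has finite action for the distance $W_2$ if and only if it solves $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0$ with a velocity of finite kinetic energy. This principle goes back to Benamou--Brenier \cite{BB} and Otto \cite{Otto}, and is proved in \cite{AGS08}. Gigli and Han \cite{GH} carried it to metric measure spaces $(X,\sfd,\mm)$, where the velocity becomes a functional $L_t$ on Sobolev functions and the equation reads
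\begin{equation}\label{eq:intro}
\frac{\d}{\d t}\int f\,\d\mu_t=L_t(f),\qquad |L_t(f)|\leq N_t\Big(\int|Df|^2\,\d\mu_t\Big)^{1/2},\qquad N\in L^2(0,1).
\end{equation}
Here $|Df|$ is the minimal weak upper gradient. Their main result \cite[Theorem 3.5]{GH} concerns curves of \emph{bounded compression}, meaning that $\mu_t\leq C\mm$ for all $t$. Such a curve solves \eqref{eq:intro} if and only if it is 2-absolutely continuous, and then the least possible $N_t$ is the metric speed $|\dot\mu_t|$.

Later characterizations either keep the bound on the densities or give up the Sobolev calculus. Gigli \cite[Theorem 2.3.24]{G18} rewrites the theorem in terms of vector fields, under bounded compression and separability of $W^{1,2}$. Ambrosio, Erbar and Savar\'e \cite[Section 7]{AES} consider \eqref{eq:intro} for Lipschitz $f$ and arbitrary densities. They show that solutions are absolutely continuous, and prove the converse for bounded densities. Ambrosio, Mondino and Savar\'e \cite[Section 6]{AMS} and Stepanov and Trevisan \cite{ST} treat all absolutely continuous curves, but they use Lipschitz test functions and replace $|Df|$ by the asymptotic Lipschitz constant, so that $\mm$ plays no role. The recent work \cite{ALS} on $BV$ curves is purely metric as well. These results do not say which curves solve \eqref{eq:intro} when the compression is unbounded. The question is relevant because natural test functions, such as functions of the density itself, are Sobolev and not Lipschitz.

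\bigskip

We work with conjugate exponents $p,q\in(1,\infty)$, using $p$ for Sobolev functions and $q$ for the transport distance, and show that:
\begin{itemize}
\item[i)] On every metric measure space, the solutions of the continuity equation are exactly the dominated limits of curves of bounded compression with bounded action, and $N$ is the least weak limit of their metric speeds.
\item[ii)] Solutions are also exactly the superpositions of curves along which the test functions satisfy an upper gradient inequality.
\item[iii)] The statement of \cite{GH} becomes false if bounded compression is simply deleted, even on $\R^2$, but it holds under weaker assumptions whose optimal form we determine.
\end{itemize}
The first two points make up our main result, Theorem \ref{thm:main}.

Let us describe it. All we ask of the curve is that $\bar\mu:=\int_0^1\mu_t\,\d t$ be absolutely continuous with respect to $\mm$. Without this the terms in \eqref{eq:intro} depend on the choice of representatives; see also Remark \ref{re:sing}. The individual $\mu_t$ may all be singular. We impose the equation for each bounded, locally Sobolev $f$, on each time interval where $\iint|Df|^p\,\d\mu_t\,\d t$ is finite. Write $\mu^\delta_t$ for the average of the curve over a time window of length $\delta$ containing $t$. The theorem states that $(\mu_t)$ is a solution if and only if there are curves $(\mu^n_t)$ of bounded compression and numbers $\delta_n\to0$ with
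\begin{equation}\label{eq:introapp}
\mu^n_t\leq\mu_t^{\delta_n}+\delta_n\nn\quad\forall t\in[0,1],\qquad\qquad\sup_n\int_0^1|\dot\mu^n_t|^q\,\d t<\infty,
\end{equation}
where $\nn$ is a fixed probability measure locally comparable to $\mm$. Every weak limit of the speeds $|\dot\mu^n|$ lies above $N$, and for a suitable sequence they converge to $N$ strongly in $L^q(0,1)$. This is a counterpart, for curves of measures, of the identification of $|Df|$ with the minimal relaxed slope \cite{AGS13}. Weak convergence could not replace the domination in \eqref{eq:introapp}: on $\R^2$, convolution approximates every curve of finite action, and not all of these are solutions.

The difficulty is to build the approximating curves on a space with no convolution, no good geodesics and no regularizing semigroup. We obtain them by duality. Fix a large $M$ and let $u$ range over the functions of $(t,x)$ with $u_0=0$ and $u_1=M$. If $(\nu_t)$ has constant mass $a$ and optimal velocity $v_t$, then formally
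\[
\inf_u\int_0^1\!\!\int\Big(\partial_tu+\frac{|Du_t|^p}p\Big)\d\nu_t\,\d t=aM-\frac1q\int_0^1\!\!\int|v_t|^q\,\d\nu_t\,\d t.
\]
We maximize this under the constraint $\nu_t\leq\min\{w_t,k\}\mm$, where $w_t\mm$ is a barrier like the one in \eqref{eq:introapp}. By the minimax theorem the maximum equals
\[
\inf_u\int_0^1\!\!\int\Big(\partial_tu+\frac{|Du_t|^p}p\Big)^+\min\{w_t,k\}\,\d\mm\,\d t.
\]
As $k\to\infty$, almost optimal Lipschitz functions, once regularized in time, converge to Sobolev functions of finite energy along $(\mu_t)$. Testing the equation with these bounds the limit value from below by $M-\frac1q\int N^q$. Hence the maximizer has mass close to 1 and almost the desired action.

Dualities of this kind are used for density constraints in mean field games \cite{CMS}, and are akin to the duality between modulus and plans of \cite{ADS}. To pass from the dual inequality to an absolutely continuous curve we use Kuwada's Hopf--Lax argument, as in \cite{GKO,GH}. Earlier superposition principles for the continuity equation in metric spaces are in \cite{AT,ST}. Ours covers discontinuous test functions and needs no separability of the Sobolev space.

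\bigskip

We then ask when $N_t=|\dot\mu_t|$. On every space it suffices that $\bar\mu=\bar\rho\mm$ with $\bar\rho$ bounded (Proposition \ref{prop:aver}); this sufficient condition is close to the results of \cite{ADS} on plans with integrable barycenter. On doubling spaces with a Poincar\'e inequality and on $\RCD(K,\infty)$ spaces it suffices that
\begin{equation}\label{eq:tail}
\int_1^\infty\frac{\big|\log\bar\mu(\{\bar\rho>R\})\big|}{R^{1+1/p}}\,\d R=\infty,
\end{equation}
with $|\log0|=\infty$ (Theorem \ref{thm:tail}). This holds, for instance, if $\exp(c\bar\rho^{1/p})\in L^1(\bar\mu)$ for some $c>0$. Here the problem is closely related to the identity $H=W$ for weighted Sobolev spaces. The method, Lipschitz truncation averaged over the truncation level, is the one used for that identity by Zhikov \cite{Z13} and by Ambrosio, Pinamonti and Speight \cite{APS}.

Two examples close the paper and show that both conditions are optimal. The first is a weighted interval of the type studied in \cite{DS}. The second lives in $\R^2$ and is built on the idea, due to Zhikov \cite{Z98} and developed with fractals in \cite{BDS}, of a gradient and a divergence-free field carried by disjoint sets. It also gives solutions with $|\dot\mu_t|<N_t<\infty$.

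\section{Preliminaries}

\subsection{Metric spaces and optimal transport}

Throughout, $(X,\sfd)$ is complete and separable, and $p,q\in(1,\infty)$ satisfy $\frac1p+\frac1q=1$. We write $\Lip(f)$ for the Lipschitz constant of $f$ and $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$ for its slope, which is 0 at isolated points.

A curve in a metric space is $q$-a.c.\ if it is absolutely continuous with metric speed in $L^q$. For a continuous curve on $[0,T]$ one has
\begin{equation}\label{eq:riesz}
\int_0^T|\dot\gamma_t|^q\,\d t=\sup_{t_0<\dots<t_l}\sum_{i=0}^{l-1}\frac{\sfd^q(\gamma_{t_i},\gamma_{t_{i+1}})}{(t_{i+1}-t_i)^{q-1}},
\end{equation}
and the supremum is finite exactly when $\gamma$ is $q$-a.c. We call this quantity the action.

The space $(\Pq,W_q)$ of probability measures with finite $q$-th moment is complete, and $W_q^q$ is jointly convex and weakly lower semicontinuous. Let $\e_t(\gamma):=\gamma_t$. By Lisini's theorem \cite{Lisini}, every $q$-a.c.\ curve $(\mu_t)\subset\Pq$ has a \emph{lifting}. This is a probability measure $\ppi$ on $C([0,1],X)$, concentrated on $q$-a.c.\ curves, with $(\e_t)_\sharp\ppi=\mu_t$ for all $t$ and $\int|\dot\gamma_t|^q\,\d\ppi=|\dot\mu_t|^q$ for a.e.\ $t$.

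\subsection{Metric measure spaces and Sobolev functions}

As in \cite{GH}, $\mm$ is a non-zero Radon measure on $X$, so that every point has a neighbourhood of finite measure. We fix
\[
\nn=\vartheta\mm\in\Pq,\qquad\text{with $\vartheta$ bounded and locally bounded away from 0}.
\]
One can take $\vartheta=\sum_jc_j1_{B_j}$ for a countable cover by open balls of finite measure and suitable $c_j>0$.

A \emph{test plan} is a probability measure $\ppi$ on $C([0,1],X)$ with $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi<\infty$ and $(\e_t)_\sharp\ppi\leq C\mm$ for some $C$ and all $t$. A Borel function $f$ belongs to $\s^p(X)$ if some non-negative $G\in L^p(\mm)$ satisfies
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi\leq\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi
\]
for all test plans. The least such $G$ is $|Df|$, and $W^{1,p}(X):=L^p(\mm)\cap\s^p(X)$. We use the standard calculus rules from \cite{AGS13,G15}: subadditivity, locality, the Leibniz and chain rules, and $|Df|\leq\lip(f)$ for Lipschitz $f$. Also, if $f\in\s^p(X)$ and $\ppi$ is a test plan, then for $\ppi$-a.e.\ $\gamma$
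\begin{equation}\label{eq:along}
f\circ\gamma\in W^{1,1}(0,1),\qquad|(f\circ\gamma)'(t)|\leq|Df|(\gamma_t)|\dot\gamma_t|\quad\text{for a.e. }t.
\end{equation}

Let $\T_0$ be the set of bounded $f\in\s^p(X)$ that vanish outside some ball $B_r(x)$ with $\mm(B_{2r}(x))<\infty$. Our class of \emph{test functions} is the set $\T$ of bounded Borel functions that agree near each point with an element of $\s^p(X)$. It is a vector space containing the bounded Lipschitz functions, and $|Df|$ is defined on it by locality. For $f\in\T$ there are countably many Lipschitz $\chi_j:X\to[0,1]$ such that the interiors of the sets $\{\chi_j=1\}$ cover $X$ and
\begin{equation}\label{eq:cutoff}
\chi_jf\in\T_0,\qquad|D(\chi_jf)|\leq|Df|+\Lip(\chi_j)\sup|f|.
\end{equation}

\begin{proposition}\label{prop:sob}$\ $
\begin{itemize}
\item[i)] Let $f_k$ be equibounded Lipschitz functions and $f$ a bounded Borel function. If $f_k\to f$ and $\lip(f_k)\to a$ weakly in $L^p(\nn)$, then $f\in\T$ and $|Df|\leq a$.
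\item[ii)] If $f\in\T_0$, there are equibounded Lipschitz functions $f_j$ with bounded support and Borel functions $G_j\geq\lip(f_j)$ such that $f_j\to f$ and $G_j\to|Df|$ in $L^p(\mm)$.
\end{itemize}
\end{proposition}
Both facts are localized forms of results in \cite{AGS13}. The first is the stability of weak upper gradients, applied after Mazur's lemma and a cut-off. The second is the density in energy of Lipschitz functions for the restriction of $\mm$ to $B_{2r}(x)$, followed by truncation and a cut-off.

\subsection{The Hopf--Lax formula}

For $\varphi$ bounded and Lipschitz put $Q_0\varphi:=\varphi$ and
\[
Q_t\varphi(x):=\inf_{y\in X}\Big\{\varphi(y)+\frac{\sfd^q(x,y)}{qt^{q-1}}\Big\},\qquad t>0.
\]
The function $(t,x)\mapsto Q_t\varphi(x)$ is bounded and Lipschitz on $[0,\infty)\times X$, and for every $x$
\begin{equation}\label{eq:HJ}
\partial_tQ_t\varphi(x)+\tfrac1p\lip(Q_t\varphi)^p(x)\leq0\qquad\text{for a.e. }t>0,
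\end{equation}
see \cite[Section 3]{AGS13}. Kantorovich duality takes the form
\begin{equation}\label{eq:kant}
\frac{W_q^q(\mu,\nu)}{qt^{q-1}}=\sup_\varphi\Big\{\int Q_t\varphi\,\d\nu-\int\varphi\,\d\mu\Big\},
\end{equation}
where $\varphi$ ranges over the bounded Lipschitz functions.

\section{The continuity equation with unbounded compression}

\subsection{Definitions and conventions}

We call $(\mu_t)_{t\in[0,1]}\subset\Pq$ \emph{diffuse} if it is $W_q$-continuous and $\bar\mu:=\int_0^1\mu_t\,\d t\ll\mm$. A Borel $\mm$-null set is then $\mu_t$-null for a.e.\ $t$. So for $f\in\T$ the quantities $\int f\,\d\mu_t$ and
\[
\|f\|_{\mu_t}:=\Big(\int|Df|^p\,\d\mu_t\Big)^{1/p}\in[0,\infty]
\]
do not depend on representatives, up to a negligible set of times. We say that $f$ has \emph{finite energy} on an open interval $I\subset(0,1)$ if $\int_I\|f\|^p_{\mu_t}\,\d t<\infty$.

\begin{definition}[Solutions of the continuity equation]\label{def:sol}
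A diffuse curve solves the continuity equation if there is a non-negative $N\in L^q(0,1)$ with the following property. Whenever $f\in\T$ has finite energy on $I$, the function $t\mapsto\int f\,\d\mu_t$ belongs to $W^{1,1}(I)$ and its derivative $L_t(f)$ satisfies
\begin{equation}\label{eq:CE}
|L_t(f)|\leq N_t\|f\|_{\mu_t}\qquad\text{for a.e. }t\in I.
\end{equation}
The set of such $N$ is closed in $L^q(0,1)$ and stable under minima, so it has a least element. From now on $N$ denotes this element.
\end{definition}
We compare this with the definition of \cite{GH} in Remark \ref{re:compare}.

\begin{remark}\label{re:sing}
Nothing is lost by assuming $\bar\mu\ll\mm$. Suppose that we drop it and impose \eqref{eq:CE} for all representatives. Let $Z$ be a Borel $\mm$-null set carrying the singular part $\bar\mu^\perp$ of $\bar\mu$. For Borel $A\subset Z$ we have $|D1_A|=0$, so $\mu_t(A)$ is a.e.\ constant. Hence the restriction of $\mu_t$ to $Z$ is $\bar\mu^\perp$ for a.e.\ $t$, and the curve is the sum of a measure at rest and a multiple of a diffuse curve.
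\end{remark}

For $\delta\in(0,1)$ and $t\in[0,1]$ put
\[
\mu^\delta_t:=\frac1\delta\int_{(1-\delta)t}^{(1-\delta)t+\delta}\mu_r\,\d r.
\]
The interval of integration contains $t$ and lies in $[0,1]$.

\begin{definition}[Relaxed speeds]\label{def:rel}
A \emph{dominated approximation} of a diffuse curve $(\mu_t)$ is a sequence of $q$-a.c.\ curves $(\mu^n_t)\subset\Pq$, each of bounded compression, such that for some $\delta_n\to0$
\[
\mu^n_t\leq\mu^{\delta_n}_t+\delta_n\nn\qquad\forall t\in[0,1].
\]
A function $G\in L^q(0,1)$ is a \emph{relaxed speed} of $(\mu_t)$ if it is the weak limit in $L^q(0,1)$ of the metric speeds of a dominated approximation.
\end{definition}
Since $\mu^n_t$ and $\mu^{\delta_n}_t$ are probability measures, their difference has total variation at most $2\delta_n$. In particular $\mu^n_t\to\mu_t$ weakly for every $t$.

\begin{definition}[Sobolev liftings]\label{def:lift}
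A \emph{Sobolev lifting} of a diffuse curve $(\mu_t)$ is a pair $(\ppi,v)$ as follows. The measure $\ppi$ is a probability on $C([0,1],X)$ with $(\e_t)_\sharp\ppi=\mu_t$ for all $t$, and $v\in L^q(\mathcal L^1\times\ppi)$ is non-negative. Whenever $f\in\T$ has finite energy on $I$, for $\ppi$-a.e.\ $\gamma$ we have
\begin{equation}\label{eq:lift}
f\circ\gamma\in W^{1,1}(I),\qquad|(f\circ\gamma)'(t)|\leq|Df|(\gamma_t)\,v_t(\gamma)\quad\text{for a.e. }t\in I.
\end{equation}
\end{definition}
It is enough to check this for $f\in\T_0$. Indeed, if $f\in\T$ has finite energy on $I$, so do the functions $\chi_jf$ in \eqref{eq:cutoff}. By locality, \eqref{eq:lift} then holds in a neighbourhood of each $t\in I$ for $\ppi$-a.e.\ $\gamma$, and its right hand side is in $L^1(I)$ by H\"older's inequality.

\subsection{A duality argument}\label{se:dual}

In this subsection we fix a diffuse curve $(\mu_t)$ and numbers $\delta\in(0,1)$ and $M\geq1$. Put $T:=1-\delta$, $Y:=[0,T]\times X$ and
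\[
\sigma_s:=\frac1\delta\int_s^{s+\delta}\mu_t\,\d t+M^{-2}\nn,\qquad s\in[0,T].
\]
The curve $(\sigma_s)$ is weakly continuous, has mass $1+M^{-2}$ and satisfies $\sigma_s\ll\mm$. Choose a Borel $w:Y\to[0,\infty)$ with $\sigma_s=w_s\mm$ for a.e.\ $s$. Integrals over $Y$ are taken with respect to $\mathcal L^1\times\mm$.

For a bounded Lipschitz $u:Y\to\R$ let
\[
\HJ u(s,x):=\partial_su(s,x)+\tfrac1p\lip(u_s)^p(x).
\]
This is a bounded Borel function, defined for every $x$ and a.e.\ $s$, and it is convex in $u$. Let $\mathcal U$ be the convex set of bounded Lipschitz $u$ with $u_0\equiv0$ and $u_T\equiv M$, and set
\[
c_k:=\inf_{u\in\mathcal U}\int_Y(\HJ u)^+\min\{w,k\},\qquad k=1,2,\dots
\]
The sequence $(c_k)$ is non-decreasing, and the choice $u=Ms/T$ shows that it is bounded. Let $c_\infty$ be its limit.

\begin{lemma}\label{le:lower}
If $(\mu_t)$ solves the continuity equation, then $c_\infty\geq M-\frac1q\int_0^1N_t^q\,\d t$.
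\end{lemma}
\begin{proof}
\textbf{Step 1: regularization in time.} Choose $u^k\in\mathcal U$ such that $g^k:=(\HJ u^k)^+$ satisfies
\begin{equation}\label{eq:almost}
\int_Yg^k\min\{w,k\}\leq c_\infty+1/k.
\end{equation}
We may assume $0\leq u^k\leq M$, because truncation at $0$ and $M$ does not increase $(\HJ u)^+$. Indeed, where $u\notin[0,M]$ the truncation is locally constant, while elsewhere it has a.e.\ the same time derivative as $u$ and no larger slope. Extend $u^k$ by $0$ for $s<0$ and by $M$ for $s>T$, and extend $g^k$ by $0$.

Fix $\kappa>1$ and $\eta\in C_c^\infty(0,\delta)$ with $\int\eta=1$ and $0\leq\eta\leq\kappa/\delta$. Put $U^k_t:=\int\eta(t-s)u^k_s\,\d s$. Then $U^k_0\equiv0$ and $U^k_1\equiv M$. The first two time derivatives of $U^k$ are bounded by $C:=M(\|\eta'\|_{L^1}+\|\eta''\|_{L^1})$. Fatou's lemma gives $\lip(U^k_t)\leq\int\eta(t-s)\lip(u^k_s)\,\d s$, so by Jensen's inequality
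\begin{equation}\label{eq:subsol}
\partial_tU^k_t+\tfrac1p\lip(U^k_t)^p\leq\int_0^T\eta(t-s)g^k_s\,\d s\qquad\text{on }X,\quad\forall t\in[0,1].
\end{equation}

Fix $n$ so large that $\eta$ is supported in $[\frac1n,\delta-\frac1n]$. For $i=0,\dots,n$ let
\[
t_i:=i/n,\qquad\zeta_i(t):=(1-|nt-i|)^+,\qquad I_i:=\{\zeta_i>0\}\cap(0,1),
\]
so that $\sum_i\zeta_i=1$ on $[0,1]$. Define
\[
f^k_i:=U^k_{t_i},\qquad a^k_i:=\lip(f^k_i),\qquad b^k_i:=\partial_tU^k_t\big|_{t=t_i}.
\]
Then $0\leq f_i^k\leq M$, $|b^k_i|\leq C$, and for $0\leq j<n$
\begin{equation}\label{eq:taylor}
n(f^k_{j+1}-f^k_j)\leq b^k_i+C/n,\qquad i\in\{j,j+1\}.
\end{equation}

\textbf{Step 2: the limit $k\to\infty$.} Let $\ell_i$ and $\bar\ell_i$ be the densities with respect to $\mm$ of $\int_0^1\zeta_i(t)\mu_t\,\d t$ and of $\int_{I_i}\mu_t\,\d t+\nn$. If $s\in[0,T]$ and $\eta(t_i-s)\neq0$, then $I_i\subset[s,s+\delta]$. Hence, a.e.\ on $Y$,
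\[
\sum_i\eta(t_i-s)\ell_i\leq\kappa w_s,\qquad\qquad\eta(t_i-s)\bar\ell_i\leq\frac{\kappa M^2}\delta w_s.
\]
Given $h>0$ and $k\geq(n+1)h/\delta$, these inequalities remain true if $\ell_i,\bar\ell_i$ are truncated at $h$ and $w$ is truncated at $k$. Combining them with \eqref{eq:almost} and \eqref{eq:subsol}, we get for such $k$
\begin{align}
\sum_i\int\big(b^k_i+\tfrac1p(a^k_i)^p\big)\min\{\ell_i,h\}\,\d\mm&\leq\kappa(c_\infty+1/k),\label{eq:est1}\\
\tfrac1p\int(a^k_i)^p\min\{\bar\ell_i,h\}\,\d\mm&\leq\frac{\kappa M^2}\delta(c_\infty+1)+2C.\label{eq:est2}
\end{align}
Taking $h=\sup\vartheta$ in \eqref{eq:est2} shows that $(a^k_i)_k$ is bounded in $L^p(\nn)$. So along a subsequence, for all $i$, we have $a^k_i\to a_i$ weakly in $L^p(\nn)$, and $f^k_i\to f_i$, $b^k_i\to b_i$ weakly$^*$ in $L^\infty(\mm)$. Choose Borel representatives with $0\leq f_i\leq M$, $f_0\equiv0$ and $f_n\equiv M$. The limits satisfy \eqref{eq:taylor} $\mm$-a.e. By Proposition \ref{prop:sob}, $f_i\in\T$ and $|Df_i|\leq a_i$.

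For any Borel $\ell\geq0$ the functional $a\mapsto\int|a|^p\ell\,\d\mm$ is convex and, by Fatou's lemma, lower semicontinuous on $L^p(\nn)$. It is therefore weakly lower semicontinuous. Letting $k\to\infty$ and then $h\to\infty$ in \eqref{eq:est1} and \eqref{eq:est2} gives
\begin{equation}\label{eq:limit}
\sum_i\int_0^1\zeta_i(t)\int\big(b_i+\tfrac1pa_i^p\big)\,\d\mu_t\,\d t\leq\kappa c_\infty,\qquad\quad\int_{I_i}\int a_i^p\,\d\mu_t\,\d t<\infty.
\end{equation}

\textbf{Step 3: use of the equation.} By \eqref{eq:limit}, $f_i$ has finite energy on $I_i$. So $\phi_i(t):=\int f_i\,\d\mu_t$ is in $W^{1,1}(I_i)$, and by \eqref{eq:CE} and Young's inequality
\[
\phi_i'(t)\leq\tfrac1qN_t^q+\tfrac1p\int a_i^p\,\d\mu_t\qquad\text{for a.e. }t\in I_i.
\]
On $(t_j,t_{j+1})$ we have $\sum_i\zeta_i'f_i=n(f_{j+1}-f_j)$. Thus \eqref{eq:taylor} and $\bar\mu\ll\mm$ give
\[
\sum_i\zeta_i'(t)\phi_i(t)\leq\sum_i\zeta_i(t)\int b_i\,\d\mu_t+\frac Cn\qquad\text{for a.e. }t\in(0,1).
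\]
The function $\phi:=\sum_i\zeta_i\phi_i$ belongs to $W^{1,1}(0,1)$ and has boundary values $0$ and $M$. Therefore
\[
M=\int_0^1\phi'\,\d t\leq\frac1q\int_0^1N_t^q\,\d t+\kappa c_\infty+\frac Cn.
\]
Since $C$ does not depend on $n$, we conclude by letting $n\to\infty$ and then $\kappa\downarrow1$.
\end{proof}

\begin{lemma}\label{le:curve}
If $c_k>0$, there are a number $a\in[c_k/M,\,1+M^{-2}]$ and a $q$-a.c.\ curve $(\nu_s)_{s\in[0,T]}\subset\Pq$ such that
\[
a\nu_s\leq\sigma_s,\quad a\nu_s\leq k\mm\quad\forall s\in[0,T],\qquad\quad\frac aq\int_0^T|\dot\nu_s|^q\,\d s\leq aM-c_k.
\]
\end{lemma}
\begin{proof}
The set $K:=\{r\in L^1(Y):0\leq r\leq\min\{w,k\}\}$ is convex and weakly compact. The function $(u,r)\mapsto\int_Yr\,\HJ u$ is convex in $u\in\mathcal U$, and affine and weakly continuous in $r\in K$. Under these assumptions the minimax theorem \cite[Theorem 2]{Fan} gives
\[
\max_{r\in K}\inf_{u\in\mathcal U}\int_Yr\,\HJ u=\inf_{u\in\mathcal U}\max_{r\in K}\int_Yr\,\HJ u=c_k.
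\]
Let $r$ be a maximizer and $a:=\frac1T\int_Yr$. If $\psi$ is bounded, Lipschitz and vanishes for $s=0$ and $s=T$, the choice $u=Ms/T+\psi$ yields
\begin{equation}\label{eq:dualineq}
-\int_Yr\,\HJ\psi\leq aM-c_k.
\end{equation}
With $\psi=0$ we get $a\geq c_k/M>0$, and $r\leq w$ gives $a\leq1+M^{-2}$. Taking for $\psi$ all multiples of a function of $s$ alone, we get $\int r_s\,\d\mm=a$ for a.e.\ $s$.

Let $D\subset(0,T)$ be a set of full measure consisting of Lebesgue points of $s\mapsto r_s\in L^1(\mm)$ at which $\int r_s\,\d\mm=a$, $0\leq r_s\leq k$ and $r_s\mm\leq\sigma_s$. For $s\in D$ put $\nu_s:=a^{-1}r_s\mm\in\Pq$. Fix $s_0<\dots<s_l$ in $D$ and bounded Lipschitz functions $\varphi_0,\dots,\varphi_{l-1}$ on $X$. For small $h>0$ let $\psi$ vanish outside $[s_0,s_l]\times X$, and for $s\in[s_i,s_{i+1}]$ let
\[
\psi_s:=\xi_i(s)\,Q_{s-s_i}\varphi_i,\qquad\xi_i(s):=\min\Big\{1,\frac{s-s_i}h,\frac{s_{i+1}-s}h\Big\}.
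\]
Since $\xi_i^p\leq\xi_i$, inequality \eqref{eq:HJ} gives $\HJ\psi\leq\xi_i'(s)Q_{s-s_i}\varphi_i$ for these $s$. Insert this in \eqref{eq:dualineq} and let $h\downarrow0$. As the $s_i$ are Lebesgue points and $t\mapsto Q_t\varphi_i$ is continuous in the uniform norm, we obtain
\[
a\sum_i\Big(\int Q_{s_{i+1}-s_i}\varphi_i\,\d\nu_{s_{i+1}}-\int\varphi_i\,\d\nu_{s_i}\Big)\leq aM-c_k.
\]
Optimizing each $\varphi_i$ and using \eqref{eq:kant},
\[
\frac aq\sum_i\frac{W_q^q(\nu_{s_i},\nu_{s_{i+1}})}{(s_{i+1}-s_i)^{q-1}}\leq aM-c_k.
\]
In particular $(\nu_s)$ is H\"older continuous on $D$, so it extends continuously to $[0,T]$. The last inequality and the bounds $a\nu_s\leq\sigma_s$, $a\nu_s\leq k\mm$ pass to the extension, and \eqref{eq:riesz} completes the proof.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $(X,\sfd,\mm)$ be a metric measure space, $p,q\in(1,\infty)$ conjugate exponents and $(\mu_t)\subset\Pq$ a diffuse curve. The following are equivalent.
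\begin{itemize}
\item[i)] $(\mu_t)$ has a dominated approximation with $\sup_n\int_0^1|\dot\mu^n_t|^q\,\d t<\infty$.
\item[ii)] $(\mu_t)$ solves the continuity equation.
\item[iii)] $(\mu_t)$ has a Sobolev lifting.
\end{itemize}
In this case:
\begin{itemize}
\item[a)] $N\leq G$ a.e.\ for every relaxed speed $G$, and there is a dominated approximation with $|\dot\mu^n|\to N$ strongly in $L^q(0,1)$;
\item[b)] $N_t\leq\|v_t\|_{L^q(\ppi)}$ a.e.\ for every Sobolev lifting $(\ppi,v)$, with equality a.e.\ for at least one of them;
\item[c)] $(\mu_t)$ is $q$-a.c.\ and $|\dot\mu_t|\leq N_t$ for a.e.\ $t$.
\end{itemize}
\end{theorem}
\begin{proof}$\ $\\
$\mathbf{(iii)\Rightarrow(ii)}$ Let $f\in\T$ have finite energy on $I$ and let $\zeta\in C^1_c(I)$. By \eqref{eq:lift}, Fubini's theorem and H\"older's inequality,
\[
\Big|\int_I\zeta'(t)\int f\,\d\mu_t\,\d t\Big|\leq\iint_I|\zeta(t)||Df|(\gamma_t)v_t(\gamma)\,\d t\,\d\ppi\leq\int_I|\zeta(t)|\,\|f\|_{\mu_t}\|v_t\|_{L^q(\ppi)}\,\d t.
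\]
So the equation holds, and
\begin{equation}\label{eq:Nv}
N_t\leq\|v_t\|_{L^q(\ppi)}\qquad\text{for a.e. }t.
\end{equation}

\noindent$\mathbf{(i)\Rightarrow(iii)}$ By weak compactness there is a relaxed speed. Let $G$ be any relaxed speed, $(\mu^n_t)$ a corresponding approximation and $\ppi_n$ a lifting of $(\mu^n_t)$. Each $\ppi_n$ is a test plan. The marginals $(\mu^n_t)_n$ are tight for each $t$, and the bound on the actions gives a common H\"older estimate outside sets of uniformly small $\ppi_n$-measure. By the Arzel\`a--Ascoli theorem $(\ppi_n)$ is tight. Along a subsequence it converges weakly to some $\ppi$, and $(\e_t)_\sharp\ppi=\mu_t$.

The measures $\Sigma_n:=|\dot\gamma_t|\,(\mathcal L^1\times\ppi_n)$ on $[0,1]\times C([0,1],X)$ are bounded and tight by H\"older's inequality, so we may assume that they converge weakly to some $\Sigma$. For bounded continuous $\psi$ we have $|\int\psi\,\d\Sigma_n|\leq\int_0^1|\dot\mu^n_t|\,\|\psi_t\|_{L^p(\ppi_n)}\,\d t$, and $\|\psi_t\|_{L^p(\ppi_n)}\to\|\psi_t\|_{L^p(\ppi)}$ boundedly in $t$. Hence
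\[
\Big|\int\psi\,\d\Sigma\Big|\leq\int_0^1G_t\|\psi_t\|_{L^p(\ppi)}\,\d t.
\]
It follows that $\Sigma=v\,(\mathcal L^1\times\ppi)$ with $0\leq v\in L^q(\mathcal L^1\times\ppi)$, and that the inequality extends to all $\psi\in L^p(\mathcal L^1\times\ppi)$. Choosing $\psi=1_A(t)v^{q-1}$ for arbitrary Borel $A\subset[0,1]$, we find
\begin{equation}\label{eq:vG}
\|v_t\|_{L^q(\ppi)}\leq G_t\qquad\text{for a.e. }t.
\end{equation}

Let $f\in\T_0$ have finite energy on $I$, let $\zeta\in C^1_c(I)$, and let $\Xi\geq0$ be bounded and continuous on $C([0,1],X)$. By \eqref{eq:along},
\begin{equation}\label{eq:pass}
\int\Xi(\gamma)\Big|\int_I\zeta'(t)f(\gamma_t)\,\d t\Big|\,\d\ppi_n\leq\int\Xi(\gamma)|\zeta(t)|\,|Df|(\gamma_t)\,\d\Sigma_n.
\end{equation}
Put $\lambda:=2\int_I\mu_t\,\d t+\nn$, so that $f$ and $|Df|$ belong to $L^p(\lambda)$. The domination in Definition \ref{def:rel} gives $\int_{{\rm supp}\,\zeta}\mu^n_t\,\d t\leq\lambda$ for large $n$. Consequently the two sides of \eqref{eq:pass} are Lipschitz functions of $f$ and of $|Df|$, respectively, for the norm of $L^p(\lambda)$, uniformly for large $n$. The same is true with $\ppi,\Sigma$ in place of $\ppi_n,\Sigma_n$.

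Both sides converge when $f$ and $|Df|$ are replaced by bounded continuous functions, and these are dense in $L^p(\lambda)$. So \eqref{eq:pass} holds for $\ppi$ and $\Sigma$. Since $\Xi$ is arbitrary,
\[
\Big|\int_I\zeta'(t)f(\gamma_t)\,\d t\Big|\leq\int_I|\zeta(t)||Df|(\gamma_t)v_t(\gamma)\,\d t\qquad\text{for $\ppi$-a.e. }\gamma.
\]
Letting $\zeta$ vary in a countable dense subset of $C^1_c(I)$ we get \eqref{eq:lift}. Thus $(\ppi,v)$ is a Sobolev lifting.

\medskip
\noindent$\mathbf{(ii)\Rightarrow(i)}$ Put $E:=\frac1q\int_0^1N_t^q\,\d t$. Fix $\delta\in(0,1)$ and $M>E+1$, and use the notation of Section \ref{se:dual}. By Lemma \ref{le:lower} there is $k$ with $c_k\geq M-E-1/M>0$. Let $a$ and $(\nu_s)$ be given by Lemma \ref{le:curve}. Then
\[
a\geq1-\frac{E+1}M,\qquad\qquad\frac aq\int_0^T|\dot\nu_s|^q\,\d s\leq E+\frac2M.
\]
Let $b:=\min\{a,1\}$ and $\tilde\nu_t:=b\nu_{Tt}+(1-b)\nn$ for $t\in[0,1]$. This is a curve of bounded compression in $\Pq$. By the convexity of $W_q^q$ and because $T<1$, its action is at most $qE+2q/M$. Since $\sigma_{Tt}=\mu^\delta_t+M^{-2}\nn$, it also satisfies
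\[
\tilde\nu_t\leq\mu^\delta_t+\frac{E+2}M\,\nn\qquad\forall t\in[0,1].
\]
Taking $\delta=\delta_n\to0$ and $M=(E+2)/\delta_n$, we obtain a dominated approximation with
\begin{equation}\label{eq:opt}
\limsup_{n\to\infty}\int_0^1|\dot\mu^n_t|^q\,\d t\leq\int_0^1N_t^q\,\d t.
\end{equation}

\noindent\textbf{Proof of (a), (b), (c).} By \eqref{eq:Nv} and \eqref{eq:vG}, every relaxed speed lies above $N$. Consider the approximation in \eqref{eq:opt}. Every weak limit point of its speeds lies above $N$ and has no larger norm, so it equals $N$. By \eqref{eq:opt} and uniform convexity the convergence is strong. This proves (a). Point (b) is \eqref{eq:Nv}, together with \eqref{eq:vG} for $G=N$. Finally, for $s<t$,
\[
W_q(\mu_s,\mu_t)\leq\liminf_nW_q(\mu^n_s,\mu^n_t)\leq\int_s^tN_r\,\d r,
\]
which is (c).
\end{proof}

\begin{remark}\label{re:compare}
Suppose that $\mm$ is finite on bounded sets. Then neither the notion of solution nor $N$ changes if we test only with bounded $f\in\s^p(X)$ of bounded support. To see this, choose $\vartheta$ bounded away from 0 on bounded sets. The proof of \eqref{eq:opt} uses the equation only for the functions $f_i$ of Lemma \ref{le:lower}. Let $\chi_R:=\min\{1,(2-\sfd(\cdot,x_0)/R)^+\}$. The argument for Proposition \ref{prop:sob}(i) gives $\chi_Rf_i\in\s^p(X)$, and $|D(\chi_Rf_i)|\leq|Df_i|+M/R$. So the equation for $f_i$ follows from that for $\chi_Rf_i$ as $R\to\infty$.

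These test functions are dense in $L^1\cap\s^p(X)$. Under bounded compression they all have finite energy on $(0,1)$, and $t\mapsto\int f\,\d\mu_t$ is continuous. So in that case, for $p=2$, Definition \ref{def:sol} is the one in \cite[Definition 3.4]{GH}.
\end{remark}

\subsection{Some consequences}

The statement of \cite{GH} needs the compression to be bounded only on average.

\begin{proposition}[Bounded mean compression]\label{prop:aver}
Let $(\mu_t)\subset\Pq$ be $W_q$-continuous with $\bar\mu\leq C\mm$. Then it is $q$-a.c.\ if and only if it solves the continuity equation, and in that case $N_t=|\dot\mu_t|$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main}, solutions are $q$-a.c.\ with $|\dot\mu_t|\leq N_t$. Conversely, let $(\mu_t)$ be $q$-a.c. We have $\mu^\delta_t\leq C\delta^{-1}\mm$ and $\mu^\delta_t=\int_0^1\mu_{(1-\delta)t+\delta r}\,\d r$. By \eqref{eq:riesz} and the convexity of $W_q^q$, the action of $(\mu^\delta_t)$ is at most that of $(\mu_t)$. So these curves form a dominated approximation as $\delta\to0$. Hence $(\mu_t)$ is a solution and $\int_0^1N_t^q\,\d t\leq\int_0^1|\dot\mu_t|^q\,\d t$.
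\end{proof}
Every $W_q$-continuous curve over a complete separable metric space falls under this proposition, provided we take $\mm:=\bar\mu$ as reference measure.

Next we identify $v$ with the metric speed when $W^{1,p}(X)$ is reflexive. This covers doubling metric spaces \cite{ACD} and, for $p=2$, infinitesimally Hilbertian spaces. We do not know whether reflexivity can be dropped here.

\begin{proposition}[Superposition with the metric speed]
Let $W^{1,p}(X)$ be reflexive and let $(\mu_t)$ solve the continuity equation. Then there is $\ppi$, concentrated on $q$-a.c.\ curves, such that $(\ppi,|\dot\gamma_t|)$ is a Sobolev lifting of $(\mu_t)$ and $N_t^q=\int|\dot\gamma_t|^q\,\d\ppi$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
Let $(\ppi,v)$ be built as in the proof of Theorem \ref{thm:main} from the approximation in \eqref{eq:opt}. By lower semicontinuity of the action, $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi\leq\int_0^1N_t^q\,\d t$.

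Let $f\in\T_0$ have finite energy on $I$, and take $f_j,G_j$ from Proposition \ref{prop:sob}(ii). By reflexivity $f_j\to f$ weakly in $W^{1,p}(X)$. After passing to convex combinations and a subsequence, $|D(f-f_j)|\to0$ and $G_j\to|Df|$ $\mm$-a.e. Each $f-f_j$ has finite energy on $I$. So for a.e.\ $(t,\gamma)$ with $t\in I$,
\[
|(f\circ\gamma)'(t)|\leq G_j(\gamma_t)|\dot\gamma_t|+|D(f-f_j)|(\gamma_t)v_t(\gamma)\longrightarrow|Df|(\gamma_t)|\dot\gamma_t|.
\]
Thus $(\ppi,|\dot\gamma_t|)$ is a Sobolev lifting, and \eqref{eq:Nv} gives the identity.
\end{proof}

\section{Spaces with the Lusin--Lipschitz property}

\subsection{Preliminaries: pointwise inequalities}

\begin{definition}[Lusin--Lipschitz property]
The space $(X,\sfd,\mm)$ has the $p$-Lusin--Lipschitz property if there are $C,r_0>0$ as follows. For every Lipschitz $f$ of bounded support with $f,\lip(f)\in L^p(\mm)$ there is $h\geq0$ such that $\|h\|_{L^p}\leq C(\|f\|_{L^p}+\|\lip(f)\|_{L^p})$ and
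\begin{equation}\label{eq:LL}
|f(x)-f(y)|\leq\sfd(x,y)\big(h(x)+h(y)\big)
\end{equation}
for all $x,y$ outside an $\mm$-null set with $\sfd(x,y)\leq r_0$.
\end{definition}
This holds if $\mm$ is doubling and supports a weak $(1,p)$-Poincar\'e inequality. Indeed, by \cite{KZ} the inequality then holds with some exponent $p_0<p$, and by \cite[Theorem 3.2]{HK} one can take for $h^{p_0}$ a multiple of the maximal function of $\lip(f)^{p_0}$. It also holds on $\RCD(K,\infty)$ spaces, by \cite{ABT} for $p=2$ and by \cite[Corollary 1.2]{CTT} for all $p\in(1,\infty)$.

\subsection{The result}

\begin{theorem}\label{thm:tail}
Let $(X,\sfd,\mm)$ have the $p$-Lusin--Lipschitz property, and let $(\mu_t)\subset\Pq$ be a diffuse curve such that $\bar\mu=\bar\rho\mm$ satisfies \eqref{eq:tail}. Then $(\mu_t)$ is $q$-a.c.\ if and only if it solves the continuity equation, and in that case $N_t=|\dot\mu_t|$ for a.e.\ $t$.
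\end{theorem}
\begin{proof}
Let $(\mu_t)$ be $q$-a.c., with lifting $\ppi$. By Theorem \ref{thm:main} it suffices to show that $(\ppi,|\dot\gamma_t|)$ is a Sobolev lifting. Fix $f\in\T_0$ with finite energy on $I$.

\textbf{Step 1: truncation.} Take $f_j,G_j$ from Proposition \ref{prop:sob}(ii) and corresponding functions $h_j$, bounded in $L^p(\mm)$. The inequalities \eqref{eq:LL} and $\lip(f_j)\leq G_j$ are preserved by convex combinations, so by Mazur's lemma we may assume that $(h_j)$ converges in $L^p(\mm)$. After passing to a subsequence, $H:=\sup_jh_j\in L^p(\mm)$, and $f_j\to f$, $G_j\to|Df|$ $\mm$-a.e. Set $H:=\infty$ on a Borel null set outside which these convergences hold and \eqref{eq:LL} holds for all $j$.

For $\lambda\geq\sup_j\sup|f_j|/r_0$, the restriction of $f_j$ to $\{H\leq\lambda\}$ is $2\lambda$-Lipschitz. Let $\tilde f_j$ be a $2\lambda$-Lipschitz extension of it to $X$. If $\gamma$ is absolutely continuous, then $|(\tilde f_j\circ\gamma)'|\leq2\lambda|\dot\gamma|$ a.e. Moreover $|(\tilde f_j\circ\gamma)'|=|(f_j\circ\gamma)'|\leq G_j(\gamma)|\dot\gamma|$ a.e.\ on $\{H\circ\gamma\leq\lambda\}$. Integrating and letting $j\to\infty$ by dominated convergence, we get
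\begin{equation}\label{eq:trunc}
|f(\gamma_t)-f(\gamma_s)|\leq\int_s^t|Df|(\gamma_r)|\dot\gamma_r|\,\d r+2\lambda\int_0^11_{\{H>\lambda\}}(\gamma_r)|\dot\gamma_r|\,\d r
\end{equation}
whenever $s<t$ and $H(\gamma_s),H(\gamma_t)\leq\lambda$.

\textbf{Step 2: choice of the level.} Define the measure $\beta(A):=\iint_0^11_A(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi$ on $X$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{\lambda\to\infty}\lambda\,\beta(\{H>\lambda\})=0.
\end{equation}
Let $K:=(\int_0^1|\dot\mu_t|^q\,\d t)^{1/q}$. H\"older's inequality gives $\int g\,\d\beta\leq K\|g\|_{L^p(\bar\mu)}$ for Borel $g\geq0$. So $\beta':=\max\{1,\bar\rho\}^{-1/p}\beta$ satisfies $\int H\,\d\beta'\leq K\|H\|_{L^p(\mm)}$.

Put $\tau(R):=\bar\mu(\{\bar\rho>R\})$. For $\lambda\geq1$ let $R_\lambda$ be the least $R\geq1$ with $\tau(R)\leq\lambda^{-2p}$. Splitting according to whether $\bar\rho\leq R_\lambda$, we have
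\[
\beta(\{H>\lambda\})\leq R_\lambda^{1/p}\beta'(\{H>\lambda\})+K\lambda^{-2}.
\]
Hence
\[
\int_1^\infty\lambda\,\beta(\{H>\lambda\})\,\frac{\d\lambda}{\lambda R_\lambda^{1/p}}\leq K\|H\|_{L^p(\mm)}+K<\infty.
\]
On the other hand $R_\lambda^{-1/p}=\frac1p\int_{R_\lambda}^\infty R^{-1-1/p}\,\d R$, and for $R\geq1$ we have $R_\lambda\leq R$ exactly when $\lambda\leq\tau(R)^{-1/(2p)}$. By Fubini's theorem and \eqref{eq:tail},
\[
\int_1^\infty\frac{\d\lambda}{\lambda R_\lambda^{1/p}}=\frac1{2p^2}\int_1^\infty\frac{|\log\tau(R)|}{R^{1+1/p}}\,\d R=\infty.
\]
The last two displays prove \eqref{eq:claim}.

By \eqref{eq:claim}, along some sequence $\lambda\to\infty$ the last term in \eqref{eq:trunc} tends to 0 for $\ppi$-a.e.\ $\gamma$. For $\ppi$-a.e.\ $\gamma$ we also have $H(\gamma_t)<\infty$ for a.e.\ $t$, and $|Df|(\gamma)|\dot\gamma|\in L^1(I)$. Thus \eqref{eq:trunc} gives \eqref{eq:lift} with $v_t(\gamma)=|\dot\gamma_t|$.
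\end{proof}

\section{Two examples}

Let $\Theta:[0,\infty)\to[0,\infty)$ be non-decreasing. We say that $(\mu_t)$ has \emph{$\Theta$-compression} if there is $\hat\rho\geq0$ with
\[
\mu_t\leq\hat\rho\,\mm\quad\forall t\in[0,1],\qquad\qquad\int\hat\rho\,e^{\Theta(\hat\rho)}\,\d\mm<\infty.
\]
Then $\bar\mu(\{\bar\rho>R\})\leq Ce^{-\Theta(R)}$, so \eqref{eq:tail} holds as soon as $\int_1^\infty\Theta(R)R^{-1-1/p}\,\d R=\infty$.

Both examples rely on the following Euclidean fact \cite[Theorem 8.3.1]{AGS08}. If $\mu_t=r_t\mathcal L^d$ is weakly continuous, $\partial_tr_t+\nabla\cdot j=0$ in distributions, and $j=0$ a.e.\ where $r_t=0$, then
\begin{equation}\label{eq:eucl}
W_q(\mu_s,\mu_t)\leq|t-s|\sup_{t'\in[0,1]}\Big(\int_{\{r_{t'}>0\}}|j|^qr_{t'}^{1-q}\,\d\mathcal L^d\Big)^{1/q}.
\end{equation}

The first example shows that on general spaces no such integrability condition can replace the boundedness of $\bar\rho$ in Proposition \ref{prop:aver}.

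\begin{proposition}[A weighted interval]
For every $\Theta$ there are a finite measure $\mm$ on $X=[-1,2]$, equivalent to $\mathcal L^1$, and a $W_q$-Lipschitz curve with $\Theta$-compression for which \eqref{eq:CE} fails, whatever $N$ is, for a Lipschitz function $f$.
\end{proposition}
\begin{proof}
Choose inductively disjoint, compact, nowhere dense sets $E_k\subset[0,1]$, $k\geq1$, of measure $l_k>0$, such that
\[
\mathcal L^1\big(E_k\cap[\tfrac{i-1}k,\tfrac ik]\big)=\frac{l_k}k\quad(i=1,\dots,k),\qquad\quad l_k^p\,2^ke^{\Theta(2^k)}\leq2^{-k}.
\]
Let $\mm:=\omega\mathcal L^1$, where $\omega:=l_k^{p-1}$ on $E_k$ and $\omega:=1$ elsewhere. Let $\rho_t$ equal $2-t$ on $[-1,0)$, $1+t$ on $(1,2]$, $2^k$ on $E_k$, and $1$ on the rest of $[0,1]$. The mass $Z:=\int\rho_t\,\d\mm\in[3,\infty)$ does not depend on $t$, and $\mu_t:=Z^{-1}\rho_t\mm$ has $\Theta$-compression.

With $\alpha(x):=\min\{1,1+x,2-x\}^+$ we have $\partial_t(\rho_t\omega)+\alpha'=0$. Since $(p-1)(q-1)=1$,
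\[
\int_{-1}^2\alpha^q(\rho_t\omega)^{1-q}\,\d x\leq3+\sum_k2^{k(1-q)}.
\]
So $(\mu_t)$ is Lipschitz by \eqref{eq:eucl}.

Let $f(x):=\min\{1,x^+\}$ and $f_k(x):=l_k^{-1}\mathcal L^1(E_k\cap[-1,x])$, so that $|f_k-f|\leq1/k$. The functions $F_n:=\frac1n\sum_{k=n+1}^{2n}f_k$ converge uniformly to $f$ and satisfy $\int\lip(F_n)^p\,\d\mm=n^{1-p}$. Hence $|Df|=0$, while $\frac{\d}{\d t}\int f\,\d\mu_t=1/Z$.
\end{proof}

The second example shows that Theorem \ref{thm:tail} is optimal already in the plane. It also shows that the relaxation in Theorem \ref{thm:main} can strictly increase the speed.

\begin{proposition}[The Euclidean plane]
Let $X=\R^2$ with $\mm=\mathcal L^2$, and assume that $\int_1^\infty\Theta(R)R^{-1-1/p}\,\d R<\infty$. Among the $W_q$-Lipschitz curves with $\Theta$-compression there are
\begin{itemize}
\item[i)] one that does not solve the continuity equation;
\item[ii)] one that solves it with $N_t>|\dot\mu_t|$ for a.e.\ $t$.
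\end{itemize}
\end{proposition}
\begin{proof}
\textbf{Step 1: parameters.} For $k\geq0$ let $R_k$ be the largest $R\in\{1,2,4,\dots\}$ with $Re^{\Theta(R)}\leq e^{\Theta(1)+k/2}$. This sequence is non-decreasing, and $R_k=2^i$ forces $k<2\Theta(2^{i+1})+2i+2$. So the assumption on $\Theta$ gives
\begin{equation}\label{eq:Rk}
\sum_kR_k^{-1/p}<\infty,\qquad\qquad\sum_k2^{-k}R_ke^{\Theta(R_k)}<\infty.
\end{equation}
Fix $\theta<\frac12$ so close to $\frac12$ that $A:=2\theta^{2-p}>1$ and $B:=2^{-p}A<1$. Let $\eps_0:=1$. Let $\eps_{k+1}:=B\eps_k$ if this number is at least $R_{k+1}^{-1/p}$, and $\eps_{k+1}:=A\eps_k$ otherwise. By induction, and because $\eps_{k+1}\leq B\eps_k+2^pR_{k+1}^{-1/p}$, we have
\begin{equation}\label{eq:epsk}
\eps_k\geq R_k^{-1/p},\qquad\qquad\sum_k\eps_k<\infty.
\end{equation}

\textbf{Step 2: a building block.} Let $P$ be a rectangle with sides parallel to the axes, of lengths $\ell/2$ and $\ell$, and let $P'$ be the concentric square of side $\theta\ell$. There is a map $\Lambda_P:P\to P$, with Lipschitz constant $C_0=C_0(\theta)$, that is the identity on $\partial P$, stretches $P'$ affinely along the axes onto $P$, and sends $P\setminus P'$ into $\partial P$.

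To write it, use affine coordinates in which $P=[-1,1]^2$ and $P'=[-2\theta,2\theta]\times[-\theta,\theta]$. Let $c>1$ solve $(2\theta)^c=\theta$, let $\Pi$ be the projection of $\R$ onto $[-1,1]$, and set
\[
\Lambda_P(z):=\Big(\Pi\big(z_1/n(z)\big),\,\Pi\big(z_2/n(z)^c\big)\Big),\qquad n(z):=\max\{|z_1|,|z_2|,2\theta\}.
\]

\textbf{Step 3: iteration.} Let $S_0:=[0,1]^2$ and let $\Phi_0$ be the identity of $S_0$. Suppose that $S_k$ is a union of $2^k$ disjoint squares of side $\theta^k$, on each of which the Lipschitz map $\Phi_k=(F_k,\Psi_k)$ is affine with differential ${\rm diag}(a_k,b_k)$. Cut each of these squares into two equal rectangles $P$, by a vertical line if $\eps_{k+1}=B\eps_k$ and by a horizontal line otherwise. Put
\[
\Phi_{k+1}:=\Phi_k\circ\Lambda_P\ \text{ on each }P,\qquad\Phi_{k+1}:=\Phi_k\ \text{ on }S_0\setminus S_k,\qquad S_{k+1}:=\bigcup_PP'.
\]
The pair $(a_k,b_k)$ gets multiplied by $(\frac1{2\theta},\frac1\theta)$ after a vertical cut and by $(\frac1\theta,\frac1{2\theta})$ after a horizontal one. So, with $s_k:=\mathcal L^2(S_k)=(2\theta^2)^k\leq2^{-k}$,
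\[
s_ka_kb_k=1,\qquad s_ka_k^p=\eps_k,\qquad s_kb_k^q=\eps_k^{1-q},\qquad s_kb_k\leq(2\theta)^k.
\]
On $S_k$ we have $|\nabla F_{k+1}|\leq C_0a_k$ and $|\nabla\Psi_{k+1}|\leq C_0b_k$. For $l\geq k$ the maps $\Phi_l$ and $\Phi_k$ agree outside $S_k$, and
\[
\int_{S_k}|\nabla F_l|^p\leq C_0^p\sum_{i\geq k}\eps_i,\qquad\qquad\int_{S_k}|\nabla\Psi_l|\leq C_0\sum_{i\geq k}(2\theta)^i.
\]
Hence $F_k\to F$ in $W^{1,p}$ and $\Psi_k\to\Psi$ in $W^{1,1}$, and both $F-x$ and $\Psi-y$ have zero trace on $\partial S_0$. On $S_k\setminus S_{k+1}$ the map $(F,\Psi)=\Phi_{k+1}$ takes values in finitely many horizontal and vertical segments. Since gradients vanish a.e.\ on level sets,
\begin{equation}\label{eq:disj}
|\nabla F|\,|\nabla\Psi|=0\qquad\text{a.e. in }S_0.
\end{equation}

Define $\rho:=R_k$ on $(S_k\setminus S_{k+1})\cap\{\nabla\Psi\neq0\}$ for $k\geq0$, and $\rho:=0$ elsewhere. By \eqref{eq:Rk} and \eqref{eq:epsk},
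\begin{equation}\label{eq:kin}
\int_{\{\rho>0\}}|\nabla\Psi|^q\rho^{1-q}\leq C_0^q\sum_k(\eps_kR_k)^{1-q}\leq C_0^q\sum_kR_k^{-1/p}<\infty.
\end{equation}

\textbf{Step 4: the curves.} Let $S_\pm:=S_0\pm(1,0)$. For $\kappa\in[0,1]$ put
\[
\rho_t:=(2-t)1_{S_-}+(\rho+\kappa)1_{S_0}+(1+t)1_{S_+},\qquad\mu_t:=Z^{-1}\rho_t\mathcal L^2,
\]
where $Z:=3+\kappa+\int\rho$. By \eqref{eq:Rk} this curve has $\Theta$-compression, with $\hat\rho=R_k$ on $S_k\setminus S_{k+1}$ and $\hat\rho=1$ on $S_\pm$.

With $\alpha$ as in the previous proof, the field $j_0(x,y):=(\alpha(x)1_{[0,1]}(y),0)$ satisfies $\partial_t\rho_t+\nabla\cdot j_0=0$. So does $j:=j_0+(\partial_y\psi,-\partial_x\psi)$, where $\psi:=(\Psi-y)1_{S_0}\in W^{1,1}(\R^2)$. On $S_0$ we have $|j|=|\nabla\Psi|$. By \eqref{eq:eucl} and \eqref{eq:kin}, $(\mu_t)$ is Lipschitz with a constant independent of $\kappa$.

Let $f:=F$ on $S_0$ and $f(x,y):=\min\{1,x^+\}$ elsewhere. Then $f$ is bounded and in $W^{1,p}_{\rm loc}(\R^2)$, so $f\in\T$ and $|Df|=|\nabla f|$. By \eqref{eq:disj},
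\begin{equation}\label{eq:last}
\frac{\d}{\d t}\int f\,\d\mu_t=\frac1Z,\qquad\qquad\|f\|_{\mu_t}^p=\frac\kappa Z\int_{S_0}|\nabla F|^p.
\end{equation}
For $\kappa=0$ this contradicts \eqref{eq:CE}, which proves (i).

For $\kappa>0$ we have $|j_0|\leq\rho_t/\kappa$. Hence for every $g\in\T$
\[
\Big|\frac{\d}{\d t}\int g\,\d\mu_t\Big|=\frac1Z\Big|\int\nabla g\cdot j_0\Big|\leq\frac1\kappa\|g\|_{\mu_t},
\]
and $(\mu_t)$ is a solution. By \eqref{eq:last}, $N_t\geq c'\kappa^{-1/p}$ for a.e.\ $t$, with $c'>0$ independent of $\kappa$. For small $\kappa$ this exceeds the Lipschitz constant of the curve, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} {\sc E.~Abedi, Z.~Li, and T.~Schultz}, {\em Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves}. Preprint, arXiv:2608.28586, 2026.

\bibitem{ABT} {\sc L.~Ambrosio, E.~Bru\`e, and D.~Trevisan}, {\em Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces}, Adv. Math., 339 (2018), pp.~426--452.

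\bibitem{ACD} {\sc L.~Ambrosio, M.~Colombo, and S.~Di~Marino}, {\em Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, in Variational methods for evolving objects, Adv. Stud. Pure Math. 67, 2015, pp.~1--58.

\bibitem{ADS} {\sc L.~Ambrosio, S.~Di~Marino, and G.~Savar\'e}, {\em On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc., 17 (2015), pp.~1817--1853.

\bibitem{AES} {\sc L.~Ambrosio, M.~Erbar, and G.~Savar\'e}, {\em Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces}, Nonlinear Anal., 137 (2016), pp.~77--134.

\bibitem{AGS08} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, second~ed., 2008.

\bibitem{AGS13} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam., 29 (2013), pp.~969--996.

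\bibitem{AMS} {\sc L.~Ambrosio, A.~Mondino, and G.~Savar\'e}, {\em Nonlinear diffusion equations and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc., 262 (2019).

\bibitem{APS} {\sc L.~Ambrosio, A.~Pinamonti, and G.~Speight}, {\em Weighted Sobolev spaces on metric measure spaces}, J. Reine Angew. Math., 746 (2019), pp.~39--65.

\bibitem{AT} {\sc L.~Ambrosio and D.~Trevisan}, {\em Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE, 7 (2014), pp.~1179--1234.

\bibitem{BDS} {\sc A.~Kh. Balci, L.~Diening, and M.~Surnachev}, {\em New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations, 59 (2020), Paper No.~180.

\bibitem{BB} {\sc J.-D. Benamou and Y.~Brenier}, {\em A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math., 84 (2000), pp.~375--393.

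\bibitem{CTT} {\sc A.~Carbonaro, L.~Tamanini, and D.~Trevisan}, {\em Boundedness of Riesz transforms on $RCD(K,\infty)$ spaces}. arXiv:2308.16294, 2023.

\bibitem{CMS} {\sc P.~Cardaliaguet, A.~R. M\'esz\'aros, and F.~Santambrogio}, {\em First order mean field games with density constraints: pressure equals price}, SIAM J. Control Optim., 54 (2016), pp.~2672--2709.

\bibitem{DS} {\sc S.~Di~Marino and G.~Speight}, {\em The $p$-weak gradient depends on $p$}, Proc. Amer. Math. Soc., 143 (2015), pp.~5239--5252.

\bibitem{Fan} {\sc K.~Fan}, {\em Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A., 39 (1953), pp.~42--47.

\bibitem{G15} {\sc N.~Gigli}, {\em On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc., 236 (2015).

\bibitem{G18} {\sc N.~Gigli}, {\em Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc., 251 (2018).

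\bibitem{GH} {\sc N.~Gigli and B.-X. Han}, {\em The continuity equation on metric measure spaces}, Calc. Var. Partial Differential Equations, 53 (2015), pp.~149--177. arXiv:1406.6350.

\bibitem{GKO} {\sc N.~Gigli, K.~Kuwada, and S.-i. Ohta}, {\em Heat flow on Alexandrov spaces}, Comm. Pure Appl. Math., 66 (2013), pp.~307--331.

\bibitem{HK} {\sc P.~Haj{\l}asz and P.~Koskela}, {\em Sobolev met Poincar\'e}, Mem. Amer. Math. Soc., 145 (2000).

\bibitem{KZ} {\sc S.~Keith and X.~Zhong}, {\em The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2), 167 (2008), pp.~575--599.

\bibitem{Lisini} {\sc S.~Lisini}, {\em Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations, 28 (2007), pp.~85--120.

\bibitem{Otto} {\sc F.~Otto}, {\em The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations, 26 (2001), pp.~101--174.

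\bibitem{ST} {\sc E.~Stepanov and D.~Trevisan}, {\em Three superposition principles: currents, continuity equations and curves of measures}, J. Funct. Anal., 272 (2017), pp.~1044--1103.

\bibitem{Z98} {\sc V.~V. Zhikov}, {\em Weighted Sobolev spaces}, Mat. Sb., 189 (1998), no.~8, pp.~27--58.

\bibitem{Z13} {\sc V.~V. Zhikov}, {\em Density of smooth functions in weighted Sobolev spaces}, Dokl. Math., 88 (2013), pp.~669--673.

\end{thebibliography}
\end{document}
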